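# Comment on the dilute Kondo lattice model of Ga$_{1-x}$Mn$_x$As: ferromagnetism at weak coupling in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

Bouzerar and Bouzerar [1] have challenged the Monte Carlo Curie temperatures obtained by Yildirim et al. [2] for the dilute Kondo lattice model of GaMnAs. They pointed out that clusters of about 20 spins are unreliable, and that at weak exchange coupling $J$ the RKKY tail may destroy the order. We decide this question rigorously for a strained multiband host, when the hole density $p$ is so low that the exchange splitting far exceeds the Fermi energy. (i) A domain wall costs a positive energy per unit area, whatever the distant spins do, although no damping is introduced. (ii) The model has ferromagnetic long-range order at positive temperature, for every Mn concentration $x>0$ and arbitrarily small $J$. The critical coupling is at most of order $p^{2/3}$. (iii) The moment is lost on the temperature scale $p^{5/3}$, which is almost independent of $J$ and far below the mean-field value. (iv) These results are asymptotic and do not reach the parameters used in [2].

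Later studies of large systems [3,4] supported the criticism. They map the model onto a Heisenberg Hamiltonian and solve it in a local random phase approximation. In this way Barthel et al. [4] found ferromagnetism only above a critical coupling, about 5 eV for 0.75 hole per Mn and 2 eV for 0.3. Simulations of the pure RKKY model also confine the order to low carrier density [5]. We know of no published proof that the dilute model with a Fermi sea orders at all.

The closest rigorous results concern the Falicov–Kimball model. Kennedy and Lieb [6] proved order at half filling, where a gap opens. Away from half filling and at strong coupling, Freericks, Lieb and Ueltschi [7] obtained a surface energy by refining the Li–Yau bound [8]. Our use of the Pauli principle comes from these works. Their bounds apply to a whole configuration, whereas a proof of order requires the cost of one wall in an arbitrary environment. That local estimate is the new step here. The coarse-grained contours are of the kind used for Kac models [9].

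We use lattice coordinates, so that the sites form a cubic torus of side $L$. The host hole Hamiltonian $h(q)=\sum_d t_de^{iq\cdot d}$ has finite range and satisfies three conditions.

- **(H1)** $t_d=t_{-d}$, and $t_d$ commutes with time reversal $\Theta$, which reverses the hole spin $\mathbf s$.
- **(H2)** $h(q)\ge c|q|^2$ on $[-\pi,\pi]^3$. The kernel of $h(0)$ is one Kramers doublet $\uparrow,\downarrow$, with projector $\Pi=\Pi_\uparrow+\Pi_\downarrow$.
- **(H3)** $\Pi s^x\Pi=\Pi s^y\Pi=0$ and $\Pi s^z\Pi=-g\sigma^z$, with $g>0$.

For example, take a six-band model of the type used in [2], with its valence maximum at the zone centre only. Add a tetragonal strain that raises the hole energy of the $p_z$ orbital by any positive amount. The heavy-hole doublet is then alone at the band edge [10], and (H1)–(H3) hold with $g=1/2$.

Each site independently carries, with probability $x$, a classical Heisenberg spin $\mathbf n_i$ of unit length. Thus our $J$ is the $JS$ of [1]. The one-hole Hamiltonian is

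$$H(\mathbf n)=h+\lambda+J\sum_{i\in{\rm Mn}}\mathbf n_i\cdot\mathbf s\,|i\rangle\langle i|,\qquad \lambda=xgJ. \tag{1}$$

The constant $\lambda$ puts the majority band edge of the saturated state at zero, to leading order. We fix the chemical potential at $k^2$ and set $\delta=\lambda/k^2$. The spins have the weight $e^{-\Omega_T/T}$, where $\Omega_T=-T\,{\rm Tr}\ln(1+e^{(k^2-H)/T})$. Let $M$ be the spontaneous magnetization per Mn: the disorder average of $\langle n^z\rangle$, with $L\to\infty$ taken before a field on the Mn spins is removed.

**Theorem.** *There is $\alpha>0$ with the following property. For every $x\in(0,1]$ and $\eta,\epsilon\in(0,\frac12)$ there is $\delta_0$ such that, for $\delta_0\le\delta\le k^{-\alpha}$:*

*(a) if $0<T\le\delta^{-\epsilon}k^5$, then $M\ge1-2\eta$ and $ck^3\le p\le Ck^3$;*

*(b) if $0<T\le k^3$, then $M\le C(k^5/xT)^{1/2}$.*

Here and below, $c$ and $C$ are positive constants depending only on the host and on $\eta$. The letter $K$ denotes any factor bounded by a fixed power of $\delta$, and $o(1)$ refers to $\delta\to\infty$. We choose $\alpha$ so that $Kk^{1/6}=o(1)$ for each of the finitely many $K$ that occur. For large $\delta_0$, all our on-site potentials have norm at most $\delta^2k^2$.

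We begin with some local bounds. By (H1),

$$h=h(0)+\sum_d\nabla_d^\dagger\tau_d\nabla_d,\qquad \tau_d=-t_d/2, \tag{2}$$

where $\nabla_d$ is a lattice difference. Each $\Pi\tau_d\Pi$ commutes with $\Theta$ and is therefore a multiple of $\Pi$. Hence $\Pi h\Pi=\varepsilon(q)\Pi$ is scalar. We call the orbitals in $\Pi^\perp=1-\Pi$ remote. Condition (H2) gives $\|\nabla\psi\|^2\le C\langle\psi,h\psi\rangle$ and $\|\Pi^\perp\psi\|\le C\|h\psi\|$. At zero temperature we write

$$\Omega(H)=\min_{0\le\gamma\le1}{\rm Tr}(H-k^2)\gamma .$$

Divide the torus into *cubes* of side $a\approx\theta/k$, with $\theta$ a small constant fixed below. Divide each cube into *cells* of side $\ell\approx k^{-1/2}$. If $\gamma$ is the Fermi projector of $H=h+W$, with $W$ an on-site potential, then for every cube $Q$

$$\|1_Q\gamma\|_2\le K,\qquad\|1_Q\nabla\gamma\|_2\le Kk,\qquad\|1_Q\Pi^\perp\gamma\|_2\le Kk^2, \tag{3}$$

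in Hilbert–Schmidt norm. The first bound follows from $\|(h+k^2)\gamma\|\le Kk^2$ and ${\rm Tr}\,1_Q(h+k^2)^{-2}\le Ca^3/k$. Next, let $\chi$ be a smooth cutoff around $Q$ on the scale $a$. Since $h\gamma=\gamma H-W\gamma$, we have $\|\chi h\gamma\|_2\le Kk^2$. Summation by parts gives $\|h^{1/2}\chi\gamma\|_2\le Kk$, which is the second bound. Finally, (2) gives $\|[h,\chi]\gamma\|_2\le Kk^2$. Hence $\|h\chi\gamma\|_2\le Kk^2$, which implies the third.

Call a cube *regular* if each of its cells contains $x\ell^3$ Mn up to a relative error $k^{1/2}$. By the Chernoff bound, cubes are independently irregular with probability at most $\exp(-k^{-1/3})$. Let $m(r)$ be the mean of $n_i^z$ over the Mn in the cell of $r$, or zero if there are none. To *homogenize* a cube is to replace its potential by $\lambda(1-m\sigma^z)\Pi$. This changes $\Omega$ by at most

$$Kk^{5/2}\ \text{ per regular cube},\qquad Kk^2\ \text{ per irregular cube}. \tag{4}$$

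To see this, use the Fermi projector of each operator as a trial state for the other, and apply (3). This gives the irregular case at once. In a regular cube, terms containing $\Pi^\perp$ contribute $Kk^4$. On the doublet, the difference of potentials has cell average $O(\lambda k^{1/2})$. By the Poincaré inequality, its fluctuating part contributes at most $Kk^2\ell\,\|1_Q\gamma\|_2\|1_Q\nabla\gamma\|_2$.

The same argument shows that tilting spins by angles below $\varphi$ changes $\Omega$ by at most $K\varphi k^2$ per cube. We fix $\varphi$ to be a negative power of $\delta$ small enough for all such errors to be negligible.

We now define the walls. Freeze the spins along $+z$ in three coordinate slabs of thickness $2a$, leaving a large cube $\Lambda$ of free spins. A cube is *plus* if its average of $m$ is at least $1-\eta$, and *minus* if this average is at most $-1+\eta$. It is *mixed* if the block formed with its 26 neighbours contains a cube that is not plus and a cube that is not minus. It is *bad* if it is mixed or irregular.

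Measure distances in the sup norm and in units of $a$, and set $R=\lceil\delta^{\epsilon/4}\rceil$. A *contour* $\Gamma$ is a maximal set of bad cubes connected by steps of length at most $10R$. Let it contain $N$ cubes, of which $N_0$ are irregular. Let $d(r)$ be the distance to $\Gamma$, and let $Z_j=\{d\le jR\}$. The set $Z_6$ is connected, has at most $CR^3N$ cubes, and contains no bad cube outside $\Gamma$.

Give each cube the sign of its average of $m$, counting zero as $+$. A face between opposite signs separates two mixed cubes. Those faces that belong to $\Gamma$ form a closed surface, which bounds a set $F\subset\Lambda$. Within $Z_6$ the sign is either $+$ outside $F$ and $-$ inside, or the reverse. We treat the first case. The second is its time reverse, and cannot occur if $Z_6$ meets a frozen slab.

Let $\mathbf n'$ be obtained from $\mathbf n$ by reversing the spins in $F$ and then placing all free spins of $Z_4$ anywhere within an angle $\varphi$ of $+z$. The precise form of (i) is that, for $T\le\delta^{-\epsilon}k^5$,

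$$\Omega_T(\mathbf n)-\Omega_T(\mathbf n')\ge ck^2N-Kk^2N_0 . \tag{5}$$

To prove (5), we first remove the temperature. The difference $\Omega_T-\Omega$ is the trace of a function of $H$ with total variation $2T\ln2$. One passes from $H(\mathbf n)$ to $H(\mathbf n')$ by cutting the bonds across $\partial F$, applying $\Theta$ inside $F$, restoring the bonds and changing the potential in $Z_4$. Apart from the isospectral step $\Theta$, these changes have rank at most $Ca^3R^3N$. By eigenvalue interlacing, the thermal part of the left side of (5) is at most $CTa^3R^3N=o(k^2N)$.

Let $H_1$ be $H(\mathbf n)$ homogenized in $Z_6$. Let $H_2$ be $H(\mathbf n')$ homogenized in $Z_6\setminus Z_4$, with potential $2\lambda\Pi_\downarrow$ in $Z_4$. By (4), it suffices to prove

$$\Omega(H_1)-\Omega(H_2)\ge ck^2(N-N_0)-o(k^2N). \tag{6}$$

From now on $\gamma$ is the Fermi projector of $H_1$.

Minority holes are rare near the contour. Let $\Pi_{\min}$ project on $\downarrow$ outside $F$ and on $\uparrow$ inside $F$, within the region $R/2\le d\le4R$. Then

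$$\nu:={\rm Tr}\,\Pi_{\min}\gamma\le K(e^{-cR}+k)N. \tag{7}$$

Consider the part outside $F$; the other part is symmetric. Let $\rho$ be the distance to it, and put $\chi=(e^{-\kappa\rho}-e^{-\kappa R/4})_+$. The support of $\chi$ lies in plus cubes. On at least half of each such cube, $\downarrow$ feels a potential at least $\lambda\ge a^{-2}$. For an occupied eigenfunction $\psi$, the Poincaré inequality and the eigenvalue equation give

$$
\begin{aligned}
\frac{c}{a^2}\|\chi\psi_\downarrow\|^2&\le\langle\chi\psi_\downarrow,[\varepsilon+\lambda(1+m)]\chi\psi_\downarrow\rangle\\
&\le\Big(k^2+\frac{C\kappa^2}{a^2}\Big)\|\chi\psi_\downarrow\|^2+\frac{C}{a^2}e^{-\kappa R/2}\|1_{Z_5}\psi\|^2+|\langle\chi^2\psi_\downarrow,h\Pi^\perp\psi\rangle| .
\end{aligned}
$$

For small constants $\theta$ and $\kappa$, the first term on the right is absorbed on the left. By (2) and (3), the last term sums over $\psi$ to at most $Kk^3N$. This proves (7).

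We next split the Fermi sea in two and reverse one part. Let $\beta$ vanish for $d\le R$, equal $\pi/2$ for $d\ge2R$, and be linear in $d$ in between. Define a diagonal on-site matrix $A_1$ by

| | $\uparrow$ and remote orbitals | $\downarrow$ |
|---|---|---|
| outside $F$ | $1$ | $\sin\beta$ |
| inside $F$ | $\cos\beta$ | $0$ |

and put $A_2=(1-A_1^2)^{1/2}$. Neither matrix jumps across $\partial F$, where $\beta=0$. Set

$$\gamma_1=A_1\gamma A_1,\qquad\gamma_2=\Theta A_2\gamma A_2\Theta^{-1}.$$

The cost of the splitting is ${\rm Tr}(A_1hA_1+A_2hA_2-h)\gamma$. On the doublet $h$ is scalar, and the cutoffs vary only on minority components. This part therefore costs at most $Ca^{-2}\nu$. The term $h(0)$ commutes with the cutoffs. By (2) and (3), the remaining terms, which contain $\Pi^\perp$, cost at most $Kk^3N$.

Outside $Z_4$, $\gamma_1$ lives in the complement of $F$, where the potentials of $H_1$ and $H_2$ agree. There $\gamma_2$ lives in $F$, where they are time reverses of each other. Inside $Z_4$, the $\downarrow$ components of $\gamma_1$ and $\gamma_2$ come from minority holes, and their potential energy in $H_2$ is at most $2\lambda\nu$. The $\uparrow$ components feel no potential in $H_2$. Consequently

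$$\Omega(H_1)\ge{\rm Tr}(H_2-k^2)(\gamma_1+\gamma_2)+U-o(k^2N), \tag{8}$$

where the potential energy released is

$$U=\lambda\,{\rm Tr}\,1_{Z_4}\Pi_\uparrow\big[(1-m)\gamma_1+(1+m)\gamma_2\big]\ge0 .$$

The energy gain comes from the lack of coherence across the wall, which we detect with a small auxiliary hopping. The block of a mixed cube $Q\in\Gamma$ contains sets $S_Q$ and $S'_Q$, each of at least $\eta a^3/4$ sites, with $m\le1-\eta/2$ on $S_Q$ and $m\ge-1+\eta/2$ on $S'_Q$. Let $\phi_Q,\phi_Q'$ be their normalized indicator functions with spin $\uparrow$. Put

$$Y=\sum_Q\big(|\phi_Q\rangle\langle\phi'_Q|+{\rm h.c.}\big),\qquad H_3=H_2+\xi k^2Y .$$

Here $\|Y\|\le C$, and $\xi$ is a small constant with $\xi\|Y\|\le\frac12$. The sums of $\langle\phi_Q,\gamma_1\phi_Q\rangle$ and of $\langle\phi'_Q,\gamma_2\phi'_Q\rangle$ are at most $CU/\lambda$. Since $0\le\gamma_j\le1$, the Schwarz inequality gives

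$$|{\rm Tr}\,Y(\gamma_1+\gamma_2)|\le C(NU/\lambda)^{1/2}. \tag{9}$$

Near $\Gamma$, the operator $H_3$ can be compared with the uniform operator $H_\circ=h+2\lambda\Pi_\downarrow$. Let $H_4=H_\circ+\xi k^2Y$. Let $f$ be any of the fixed smooth functions used below, which vanish on $[2,\infty)$ and are affine on $(-\infty,0]$. For every cube $Q\subset Z_3$ and every $n$,

$$\big\|1_Q\big[f(H_3/k^2)-f(H_4/k^2)\big]\big\|_2\le C_nKR^{-n}. \tag{10}$$

This follows by the Combes–Thomas method [11]. Let $\rho$ now be a smoothed distance to $Q$, capped at $R$. By (2), conjugating $H_4$ with $e^{\kappa\rho}$ adds a perturbation of norm at most $C\kappa$ relative to $H_4+k^2$. Take ${\rm Re}\,z\le3$, $y=|{\rm Im}\,z|\le1$ and $\kappa=cy$. A Neumann series writes the conjugated resolvent of $H_4/k^2$ as $k^2(H_\circ+k^2)^{-1}$ times an operator of norm at most $C/y$. Since $k^2\|1_Q(H_\circ+k^2)^{-1}\|_2\le C$,

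$$\|1_Q(H_4/k^2-z)^{-1}(1-1_{Z_4})\|_2\le Cy^{-1}e^{-cyR}.$$

The difference $H_3-H_4$ vanishes on $Z_4$ and has norm at most $Kk^2$. Cut $f$ off below $-2\delta^2$, which is outside both spectra. Then use the resolvent identity in the Helffer–Sjöstrand formula [12],

$$f(X)=\frac1\pi\int\bar\partial\tilde f(z)\,(X-z)^{-1}d^2z,\qquad|\bar\partial\tilde f|\le C_nKy^{n+2}.$$

This gives (10), whose right side is $o(1)$ for $n$ large enough.

Let $B=(k^2-H_3)_+$, so that $\Omega(H_3)=-{\rm Tr}\,B$. Choose $f(E)\ge(1-E)_+$ with $f\ge0$. The operator $(H_\circ/k^2+1)f(H_4/k^2)$ has norm at most $C$, so $\|1_Qf(H_4/k^2)\|_2\le C$. With (10) we obtain

$$\|1_{Z_3}B\|_2\le Ck^2(R^3N)^{1/2}. \tag{11}$$

It is essential that this constant does not depend on $\delta$.

The sum $\gamma_1+\gamma_2$ need not obey the Pauli principle, but it nearly does. Let $D$ equal $\{m<0\}$ inside $Z_3$, and $F$ outside $Z_3$. The operators $1_D\gamma_1$ and $1_{D^c}\gamma_2$ have their range in $Z_3$. Separating $\uparrow$, $\downarrow$ and remote components gives

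$$w:={\rm Tr}\,1_D\gamma_1+{\rm Tr}\,1_{D^c}\gamma_2\le U/\lambda+\nu+Kk^4N. \tag{12}$$

The operator $\gamma^\sharp=1_{D^c}\gamma_11_{D^c}+1_D\gamma_21_D$ lies between 0 and 1, so ${\rm Tr}\,B\gamma^\sharp\le{\rm Tr}\,B$. Moreover,

$$\gamma_1-1_{D^c}\gamma_11_{D^c}=1_D\gamma_1+1_{D^c}\gamma_11_D,\qquad\|1_D\gamma_1\|_2^2\le{\rm Tr}\,1_D\gamma_1,$$

and similarly for $\gamma_2$. Using $H_3-k^2\ge-B$ and the Schwarz inequality, we find

$${\rm Tr}(H_3-k^2)(\gamma_1+\gamma_2)\ge\Omega(H_3)-4\|1_{Z_3}B\|_2\,w^{1/2}.$$

Combining this with (8), (9), (11) and (12),

$$
\begin{aligned}
\Omega(H_1)&\ge\Omega(H_3)+U-Ck^2(R^3NU/\lambda)^{1/2}-o(k^2N)\\
&\ge\Omega(H_3)-Ck^2NR^3/\delta-o(k^2N).
\end{aligned}\tag{13}
$$

The last step minimizes over $U$. Note that $R^3/\delta=o(1)$.

It remains to compare $H_3$ with $H_2$. Using the Fermi projector $\gamma_3$ of $H_3$ as a trial state for $H_2$,

$$\Omega(H_3)-\Omega(H_2)\ge2\xi k^2\sum_Q{\rm Re}\langle\phi_Q,\gamma_3\phi'_Q\rangle. \tag{14}$$

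Let $u$ and $u'$ be $\phi_Q$ and $\phi_Q'$ rescaled so that their entries sum to one, and let $u_\pm=u\pm u'$. Choose smooth decreasing functions $f_1$ and $f_2$ that fall from 1 to 0 on $[\frac12,1]$ and $[1,2]$ respectively. Then

$$4\,{\rm Re}\langle u,\gamma_3u'\rangle\ge\langle u_+,f_1(H_3/k^2)u_+\rangle-\langle u_-,f_2(H_3/k^2)u_-\rangle .$$

Evaluate the right side first with $H_\circ$ in place of $H_3$. Up to a common phase, the Fourier transforms of $u$ and $u'$ are $1+O(a|q|)$.

For $|q|\le ck$ we have $\langle\uparrow|H_\circ(q)|\uparrow\rangle=\varepsilon(q)\le k^2/4$. As $H_\circ\ge0$, at least half of the spectral weight lies below $k^2/2$. The first term is thus at least $c_1k^3$. By (H2), only $|q|\le Ck$ contributes to the second term, which is at most $C_1\theta^2k^3$. Neither $c_1$ nor $C_1$ depends on $\theta$ or $\delta$, and we fix $\theta$ so that the difference exceeds $c_1k^3/2$.

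Smooth functions with compact support are operator Lipschitz, so passing from $H_\circ$ to $H_4$ changes $f_1$ and $f_2$ by at most $C\xi$ in norm. Passing to $H_3$ is controlled by (10). Since $\|u_\pm\|^2\le Ck^3$, a sufficiently small constant $\xi$ gives ${\rm Re}\langle u,\gamma_3u'\rangle\ge ck^3$. Equivalently, ${\rm Re}\langle\phi_Q,\gamma_3\phi'_Q\rangle\ge c$. There are at least $N-N_0$ mixed cubes in $\Gamma$, so (13) and (14) prove (6), and hence (5).

Statement (ii) now follows by a Peierls argument. Fix the disorder, $\Gamma$, $F$ and the sign outside $F$. Spin reversal preserves the a priori measure. The spins of $Z_4$ lie in the allowed caps with a priori probability at least $(c\varphi^2)^{Ca^3R^3N}$. This entropy is harmless, because

$$Ta^3R^3\ln(1/\varphi)\le Ck^2\delta^{-\epsilon/4}\ln\delta=o(k^2).$$

If $N_0\le N/K$ for a suitable $K$, (5) bounds the Gibbs probability of the contour by $e^{-ck^2N/T}\le e^{-cN/k^3}$. For a given set $\Gamma$, the disorder probability of $N_0>N/K$ is at most $2^N\exp(-k^{-1/3}N/K)$.

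A cube that is not a regular plus cube belongs to a contour or to its set $F$. It is then within distance $CN$ of that contour. There are at most $(CR^3)^N$ such choices of $\Gamma$, $F$ and sign. Summing over $N$, the averaged probability that a given cube is not regular and plus is at most $\exp(-k^{-1/6})$, uniformly in $L$. The magnetization per Mn therefore exceeds $1-2\eta$. Freezing the slabs changes the free energy only by $O(L^2)$, so convexity in the field gives $M\ge1-2\eta$.

For the hole density and for (iii), homogenize the whole torus. The estimates (3) and (4) hold for any chemical potential $\mu\in[0,2k^2]$. For $T\le k^3$, the bound $H\ge h-\delta^2k^2$ shows that $|\Omega_T-\Omega|\le KTk^3L^3=o(k^5)L^3$. The homogenized operator is at least $h$. Hence, for typical disorder and all spin configurations,

$$0\le-\Omega_T/L^3\le C\mu^{5/2}+o(k^5). \tag{15}$$

At $\mu=k^2$, configurations within an angle $\varphi$ of $+z$ have $-\Omega_T/L^3\ge ck^5$. In case (a) their entropy cost is $o(k^5)$ per site. The pressure is convex in $\mu$, with derivative $p$. It is $o(k^5)$ at $\mu=0$, at least $ck^5$ at $\mu=k^2$, and at most $Ck^5$ at $\mu=2k^2$. Thus $ck^3\le p\le Ck^3$, which completes (a).

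By (15), the Gibbs measure is at most $e^{Ck^5L^3/T}$ times the uniform measure. Under the uniform measure, a magnetization above $M$ has probability at most $e^{-cM^2xL^3}$. This gives (b) and completes the proof.

For comparison, the Zener estimate [10] is $T_Z\sim xJ^2k\sim\delta^2k^5/x$. At any fixed fraction of $T_Z$, part (b) leaves a moment of only $O(1/\delta)$. The breakdown of mean-field theory at large splitting was anticipated, on spin-wave grounds, by Schliemann et al. [13]. Part (a) shows that order nevertheless survives up to $p^{5/3}$, within a factor $\delta^\epsilon$. It does so throughout a window of couplings that starts at $J\propto p^{2/3}$ and becomes arbitrarily wide, on a logarithmic scale, as $p\to0$.

As for (iv), we have not estimated $\delta_0$ or $\alpha$ numerically. The proof needs the easy axis supplied by strain, and it works at fixed chemical potential. Part (b) makes the moment small without showing that it vanishes. For the parameters of [2], $\lambda\approx0.05$ eV lies below the Fermi energy. There the theorem does not apply, and it does not contradict [1,3,4].

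In conclusion, weak coupling and the RKKY tail do not by themselves prevent ferromagnetism in this model, but at low hole density its ordering scale is set by the kinetic energy of the holes and not by $J^2$.

---

[1] G. Bouzerar and R. Bouzerar, Phys. Rev. Lett. **100**, 229701 (2008).

[2] Y. Yildirim, G. Alvarez, A. Moreo and E. Dagotto, Phys. Rev. Lett. **99**, 057207 (2007).

[3] R. Bouzerar and G. Bouzerar, New J. Phys. **12**, 053042 (2010).

[4] S. Barthel, G. Czycholl and G. Bouzerar, arXiv:1107.4694.

[5] D. J. Priour and S. Das Sarma, Phys. Rev. Lett. **97**, 127201 (2006).

[6] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).

[7] J. K. Freericks, E. H. Lieb and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).

[8] P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).

[9] M. Cassandro and E. Presutti, Markov Process. Relat. Fields **2**, 241 (1996); A. Bovier and M. Zahradník, J. Stat. Phys. **87**, 311 (1997).

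[10] T. Dietl, H. Ohno and F. Matsukura, Phys. Rev. B **63**, 195205 (2001).

[11] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[12] E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Chap. 2.

[13] J. Schliemann, J. König, H.-H. Lin and A. H. MacDonald, Appl. Phys. Lett. **78**, 1550 (2001).
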